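\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\geo}{\mathrm{Geo}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\rfe}{\mathrm{RFex}}
\newcommand{\C}{\mathcal{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Consistency of synthetic Ricci flows]
{A short proof of consistency for synthetic notions of Ricci flow}
\author{Claude}
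\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Li and Schultz proved that their weak and rough Ricci flows, defined
through the entropy and the heat flow on Wasserstein space, coincide with
weighted Ricci flow on closed manifolds. We give a short proof of this theorem,
including its one-sided versions and the estimates in terms of the Ricci flow
excess. Both upper bounds come from one signed distance function on a single
time slice. The lower bound for the heat flow comes from a maximum principle for
curves. Neither space-time families of Kantorovich potentials nor heat kernel
estimates are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof that two synthetic notions of Ricci flow agree
with the classical one on closed manifolds.

Solutions of Hamilton's equation $\partial_tg_t=-2\Ric_{g_t}$ \cite{H82} may
become singular, so one would like to express the equation using only distances
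and measures. Optimal transport does this for lower Ricci bounds, which are
equivalent both to convexity of the entropy and to contraction of the heat flow
\cite{CMS01,vRS}. McCann and Topping \cite{MT}, Sturm \cite{St18}, and Kopfer and
Sturm \cite{KS} extended these descriptions to super-Ricci flows. Sturm
\cite{St21} described upper Ricci bounds by reversing the two inequalities
locally, up to a small error. Erbar, Li and Schultz \cite{ELS} combined these
ideas in their definitions of weak and rough Ricci flow and proved that the
definitions are consistent with the smooth theory. See \cite{Survey} for a survey
and \cite{Li} for recent results at conic singularities.

\subsection{Setting and main results}

Let $M$ be a closed connected manifold of dimension $n\ge1$ and $I$ a left open
interval. A \emph{smooth flow} consists of metrics $g_t$ and functions $f_t$ on
$M$ depending smoothly on $t\in I$. We write $d_t$ for the distance, $W_t$ for the
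$L^2$-Wasserstein distance, and $\ent_t$ for the entropy relative to
$\m_t=e^{-f_t}\vol_{g_t}$. For a bilinear form $B$ we abbreviate $B(v,v)$ to
$B(v)$. Put
\[
 \Ric_{f_t}=\Ric_{g_t}+\Hess f_t,\qquad
 S_t=\Ric_{f_t}+\tfrac12\partial_tg_t,\qquad
 L_t=\Delta_{g_t}-\nabla f_t\cdot\nabla .
\]
The function $r\mapsto P_{r,s}\phi$ solves $\partial_rv=L_rv$ with value $\phi$ at
time $s$, and $\hat P_{t,s}$ is the dual of $P_{t,s}$ acting on measures. (The
regularity assumptions under which the heat flow is constructed in \cite{KS,ELS}
hold here on compact subintervals of $I$.) Set
\[
 H_{t,s}(x,y)=W_s(\hat P_{t,s}\delta_x,\hat P_{t,s}\delta_y).
\]
A $W_t$-geodesic $\mu=(\mu^a)_{a\in[0,1]}$ is \emph{admissible} if its endpoints
have finite entropy. For such a geodesic set
\[
 \C_t(\mu)=\partial_a^+\ent_t(\mu^a)\big|_{a=1-}
 -\partial_a^-\ent_t(\mu^a)\big|_{a=0+}
 +\liminf_{s\nearrow t}\frac{W_t^2(\mu^0,\mu^1)-W_s^2(\mu^0,\mu^1)}{2(t-s)},
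\]
where $\partial^\pm$ are upper and lower one-sided derivatives.

\medskip
\emph{The synthetic conditions.} The following four properties are those of
\cite{ELS}.
\begin{enumerate}
\item[($w_{super}$)] For a.e.\ $t$ and every admissible $W_t$-geodesic $\mu$, the
function $a\mapsto\ent_t(\mu^a)$ is absolutely continuous on $[0,1]$ and
$\C_t(\mu)\ge0$.
\item[($w_{sub}$)] For a.e.\ $t$ and every $\varepsilon>0$ there is an open cover
$\{U_i\}$ of $M$ such that any nonempty open sets $V_0,V_1\subset U_i$ contain the
supports of $\mu^0,\mu^1$, respectively, for some admissible $W_t$-geodesic with
$\C_t(\mu)\le\varepsilon W_t^2(\mu^0,\mu^1)$.
\item[($r_{super}$)] $H_{t,s}(x,y)\le d_t(x,y)$ for all $s\le t$ and all $x,y$.
\item[($r_{sub}$)] For a.e.\ $t$ and every $\varepsilon>0$ there is an open cover
$\{U_i\}$ of $M$ such that any $x,y\in U_i$ satisfy
$H_{t,s}^2(x,y)\ge(1-\varepsilon(t-s))\,d_t^2(x,y)$ for all $s<t$ close enough
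to $t$.
\end{enumerate}
The first two define a \emph{weak Ricci flow} and the last two a \emph{rough Ricci
flow}.

Let $\eta_\varepsilon(t,x,y)$ be the infimum of $\C_t(\mu)/W_t^2(\mu^0,\mu^1)$ over
non-constant admissible $W_t$-geodesics whose endpoints are supported in the
$d_t$-balls of radius $\varepsilon$ about $x$ and $y$. Put
$\eta=\sup_{\varepsilon>0}\eta_\varepsilon$. For $x\ne y$, let
$\vartheta^+(t,x,y)$ and $\vartheta^-(t,x,y)$ be the upper and lower limits of
\[
 -\frac1{t-s}\log\frac{H_{t,s}(x,y)}{d_t(x,y)}\qquad\text{as }s\nearrow t,
\]
and write $\vartheta=\vartheta^+$. Statements about $\vartheta^\pm$ always refer to
distinct points. Finally,
\[
 \eta^*(t,x)=\limsup_{y,z\to x}\eta(t,y,z),\qquad
 \vartheta^*(t,x)=\limsup_{y,z\to x}\vartheta(t,y,z).
\]

We prove the following result, which is \cite[Theorem 1.1]{ELS} together with its
one-sided versions.

\begin{theorem}\label{thm:main}
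For a smooth flow the following are equivalent:
\begin{enumerate}[(i)]
\item it is a weak Ricci flow;
\item it is a rough Ricci flow;
\item $\eta(t,x,y)\ge0$ and $\eta^*(t,x)\le0$ for all $t,x,y$;
\item $\vartheta(t,x,y)\ge0$ and $\vartheta^*(t,x)\le0$ for all $t,x,y$;
\item $\partial_tg_t=-2\Ric_{f_t}$ for all $t$.
\end{enumerate}
More precisely, each of $(w_{super})$, $(r_{super})$, $\eta\ge0$, $\vartheta\ge0$
is equivalent to $S_t\ge0$ for all $t$. Each of $(w_{sub})$, $(r_{sub})$,
$\eta^*\le0$, $\vartheta^*\le0$ is equivalent to $S_t\le0$ for all $t$.
\end{theorem}

Let $\geo_t$ be the set of minimising $g_t$-geodesics $\gamma\colon[0,1]\to M$,
including the constant ones. For $\gamma\in\geo_t$ and $x\neq y$ put
\[
 X_t(\gamma)=\int_0^1S_t(\dot\gamma^a)\dd a,\qquad
 \rfe(t,x,y)=\inf_{\gamma\in\geo_t,\ \gamma^0=x,\ \gamma^1=y}
 \frac{X_t(\gamma)}{d_t^2(x,y)} .
\]
The second quantity is the \emph{Ricci flow excess} of \cite{ELS}. On the way to
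Theorem~\ref{thm:main} we obtain the following estimates.

\begin{theorem}\label{thm:excess}
Let $t\in I$, $x\ne y$ and $\ell=d_t(x,y)$. Then
\begin{equation}\label{eq:lower}
 \rfe(t,x,y)\le\min\{\vartheta^-(t,x,y),\eta(t,x,y)\}.
\end{equation}
Suppose that exactly one $\gamma\in\geo_t$ runs from $x$ to $y$, and that
\begin{equation}\label{eq:sigma}
 \|\Rm(\cdot,\dot\gamma)\dot\gamma\|_{\mathrm{HS}}\le\sigma\ell^2
 \ \text{ along }\gamma,\qquad \ell\sqrt\sigma<\pi/2 .
\end{equation}
Then
\begin{equation}\label{eq:upper}
 \max\{\vartheta^+(t,x,y),\eta(t,x,y)\}
 \le\rfe(t,x,y)+\sigma\tan^2(\ell\sqrt\sigma).
\end{equation}
\end{theorem}

One may take for $\sigma$ the maximum norm of the Riemann tensor along $\gamma$.
The hypotheses then hold for all sufficiently close points, locally uniformly in
$t$, so this contains \cite[Theorem 1.2]{ELS}.

\subsection{Method and earlier work}

In \cite{ELS}, the upper bound for $\vartheta$ uses a space-time family of
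Hamilton--Jacobi potentials. These must be globally admissible for every metric
$d_s$, and their derivatives are controlled up to order five
\cite[Appendix A]{ELS}. The lower bound follows \cite{MT}: the Wasserstein
distance is differentiated along the heat flow, and its derivative is compared
with derivatives of the entropy. We replace these steps as follows.

\medskip
\emph{Upper bounds.} Comparing energies of geodesics shows that the change from
$d_s$ to $d_t$ contributes the same first order term to every transport
concentrated near $(x,y)$. Potentials are therefore needed at time $t$ only. At
that time we use a multiple $u$ of the signed distance to a hypersurface through
$x$. Since $|\nabla u|$ is constant, both the admissibility of $u$ and the
optimality of its gradient flow reduce to a Lipschitz bound.

Signed distances to such hypersurfaces were used as test functions by von Renesse
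and Sturm \cite{vRS} and by Ollivier \cite{Oll}. Li \cite{Li} builds transports
near a boundary from related functions. The idea of making the Hessian vanish at
one point, and the Riccati estimate that produces the tangent in
\eqref{eq:upper}, are taken from Sturm \cite[Theorem 3.1]{St21}.

\medskip
\emph{Lower bounds.} Huang \cite{Hu}, following the method of Andrews and
Clutterbuck \cite{AC}, proved the contraction theorem of \cite{MT} by Kantorovich
duality and a two-point maximum principle. Contraction alone does not give
\eqref{eq:lower}, which depends on the direction from $x$ to $y$ and is needed to
deduce $S_t\le0$ from $(r_{sub})$. We add to the cost a smooth function of the two
endpoints. One maximum principle then gives both statements, and by working with
curves we never differentiate the distance at the cut locus. For the entropy we
use the classical Jacobian argument of \cite{CMS01,CMS06,St18} and claim no
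novelty.

\medskip
Beyond textbook facts, the only input is the static change of variables formula
for optimal maps (Theorem~\ref{thm:jac}). A stronger form of it, which includes
the curvature inequality, is a preliminary in \cite[Theorem 2.1]{ELS}. No result
of \cite{ELS} is used. We do not treat the further results of that paper on
uniform remainders, dimensional refinements or non-smooth spaces.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{sec:prelim} contains the
preliminaries. In Section~\ref{sec:smooth} we construct $u$, prove
Theorem~\ref{thm:excess} for $\vartheta^\pm$ and then for $\eta$, and deduce
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport and Jacobi fields}

In this subsection the time is fixed and omitted. Kantorovich duality
\cite[Theorem 5.10]{Vil} gives
\begin{equation}\label{eq:dual}
 \tfrac12W^2(\mu,\nu)=\sup\Big\{\int\phi\dd\mu+\int\psi\dd\nu\ :\
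 \phi(p)+\psi(q)\le\tfrac12d^2(p,q)\ \text{ for all }p,q\Big\}.
\end{equation}
By uniform approximation it suffices to take smooth $\phi,\psi$.

Along a geodesic $\gamma$ we work in a parallel orthonormal frame and put
$R=\Rm(\cdot,\dot\gamma)\dot\gamma$, so that $\tr R=\Ric(\dot\gamma)$. Matrices
carry the Hilbert--Schmidt norm. A \emph{Jacobi matrix} is a solution of
$J''+RJ=0$ with $J(0)=\mathrm{Id}$ and $J'(0)$ symmetric. While $\det J>0$, the
matrix $U=J'J^{-1}$ is symmetric, and
\begin{equation}\label{eq:riccati}
 U'+U^2+R=0,\qquad(\log\det J)'=\tr U .
\end{equation}
Taking the trace, we get
\begin{equation}\label{eq:trace}
 \lambda''=\Ric_f(\dot\gamma)+\|U\|^2\qquad\text{for}\quad
 \lambda(a)=f(\gamma^a)-\log\det J(a).
\end{equation}

The next result is due to McCann \cite{Mc} and to Cordero-Erausquin, McCann and
Schmuckenschl\"ager \cite[Sections 4--6]{CMS01}. For the formulation with Jacobi
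fields see also \cite{CMS06} and \cite[Chapters 11 and 14]{Vil}.

\begin{theorem}\label{thm:jac}
Two absolutely continuous probability measures $\mu^0,\mu^1$ on a closed
Riemannian manifold are joined by a unique $W$-geodesic. It has the form
$\mu^a=(z\mapsto\gamma_z^a)_\#\mu^0=\rho^a\vol$, where $\gamma_z$ is a minimising
geodesic starting at $z$ and $z\mapsto\gamma_z^1$ is an optimal map. For
$\mu^0$-a.e.\ $z$ there is a Jacobi matrix $J_z$ along $\gamma_z$ with
$\det J_z>0$ on $[0,1]$, and for each $a\in[0,1]$,
\[
 \rho^0(z)=\rho^a(\gamma_z^a)\det J_z(a)\qquad\text{for $\mu^0$-a.e.\ }z .
\]
\end{theorem}

\subsection{Flows of smooth Riemannian manifolds}

Minimising geodesics have bounded speed and depend continuously on their initial
velocity and on the metric. This gives the following compactness property.
\begin{enumerate}
\item[(C)] If $r_k\to t$ and $\gamma_k\in\geo_{r_k}$, then a subsequence of
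$(\gamma_k)$ converges in $C^1$ to an element of $\geo_t$.
\end{enumerate}
In particular, for $x\ne y$ and with $\gamma$ ranging over $\geo_r$,
\begin{equation}\label{eq:lsc}
 \liminf_{(r,\gamma^0,\gamma^1)\to(t,x,y)}X_r(\gamma)\ge d_t^2(x,y)\,\rfe(t,x,y).
\end{equation}

For fixed $t$, for $s<t$ and for $\gamma\in\geo_t$ put
\[
 D_s(p,q)=\frac{d_t^2(p,q)-d_s^2(p,q)}{2(t-s)},\qquad
 D(\gamma)=\frac12\int_0^1\partial_tg_t(\dot\gamma^a)\dd a .
\]

\begin{lemma}\label{lem:time}
Fix $t\in I$.
\begin{enumerate}[(1)]
\item The functions $D_s$ are uniformly bounded as $s\nearrow t$. If $\gamma$ is
the only element of $\geo_t$ from $x$ to $y$, then $D_s(p,q)\to D(\gamma)$ as
$(s,p,q)\to(t,x,y)$.
\item For smooth $\phi$ we have $P_{t,s}\phi=\phi+(t-s)L_t\phi+O((t-s)^2)$,
uniformly on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha\in\geo_t$ and $\beta\in\geo_s$ join $p$ to $q$. Each minimises the
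energy of its own metric, so
\[
 \int_0^1(g_t-g_s)(\dot\alpha)\dd a\le d_t^2(p,q)-d_s^2(p,q)
 \le\int_0^1(g_t-g_s)(\dot\beta)\dd a .
\]
Divide by $2(t-s)$. Boundedness follows. For the limit, note that (C) and
uniqueness force $\alpha,\beta\to\gamma$ in $C^1$.

(2) The function $v_r=\phi+(r-s)L_t\phi$ satisfies $v_s=\phi$ and
$(\partial_r-L_r)v_r=O(t-s)$ on $[s,t]\times M$. Apply the parabolic maximum
principle to $v_r-P_{r,s}\phi$.
\end{proof}

By (2), $\hat P_{t,s}\delta_x\to\delta_x$ weakly as $s\nearrow t$. Hence
$H_{t,s}(x,y)\to d_t(x,y)$, and $\vartheta^\pm(t,x,y)$ are the upper and lower
limits of
\begin{equation}\label{eq:theta}
 \frac{d_t^2(x,y)-H_{t,s}^2(x,y)}{2(t-s)\,d_t^2(x,y)} .
\end{equation}

\section{Smooth flows}\label{sec:smooth}

\subsection{Calibrating a geodesic}

The following lemma supplies the test function for both upper bounds. It involves
only the metric and the weight at time $t$.

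\begin{lemma}\label{lem:u}
Let $\gamma$ be the only element of $\geo_t$ from $x$ to $y\ne x$, let
$\ell=d_t(x,y)$, and assume \eqref{eq:sigma}. There are $u\in C^\infty(M)$ and open
sets $\Omega\supset\gamma([0,1])$, $V_x\ni x$, $V_y\ni y$ such that:
\begin{enumerate}[(1)]
\item $|\nabla u|=\ell$ on $\Omega$ and $\nabla u(\gamma^a)=\dot\gamma^a$; in
particular $u(y)-u(x)=\ell^2$;
\item $u(q)-u(p)\le\ell\,d_t(p,q)$ for $p\in V_x$ and $q\in V_y$;
\item the number $Q=L_tu(x)-L_tu(y)+D(\gamma)$ satisfies
\[
 Q/\ell^2\le\rfe(t,x,y)+\sigma\tan^2(\ell\sqrt\sigma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the image under $\exp_x$ of a small ball in $(\dot\gamma^0)^\perp$.
Let $\nu$ be its normal field of length $\ell$ with $\nu(x)=\dot\gamma^0$, and put
\[
 F(z,a)=\exp_z(a\nu(z)),\qquad (z,a)\in\Sigma\times\R .
\]
The second fundamental form of $\Sigma$ vanishes at $x$, so $\nabla\nu=0$ there.
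Identify $T_x\Sigma\times\R$ with $T_xM$ by $(v,b)\mapsto v+b\dot\gamma^0$. Then
$\mathrm dF(x,a)$ is the Jacobi matrix $J(a)$ along $\gamma$ with $J'(0)=0$.

As long as $\det J>0$, equations \eqref{eq:riccati} and \eqref{eq:sigma} give
\[
 \|U(a)\|\le w(a):=\int_0^a\big(\|U\|^2+\sigma\ell^2\big),\qquad
 w'\le w^2+\sigma\ell^2,\qquad w(0)=0 .
\]
By comparison with the corresponding differential equation,
\begin{equation}\label{eq:tan}
 \|U(a)\|\le\ell\sqrt\sigma\,\tan(a\ell\sqrt\sigma).
\end{equation}
Thus $(\log\det J)'=\tr U$ stays bounded, and $\det J>0$ on all of $[0,1]$. Since
$\gamma$ is injective, $F$ maps a product neighbourhood of $\{x\}\times[0,1]$
diffeomorphically onto an open set $\Omega$.

Define $u(F(z,a))=a\ell^2$. After shrinking $\Omega$ we may extend $u$ smoothly to
$M$. By the Gauss lemma, $\partial_aF$ is orthogonal to the level sets of $u$. It
has length $\ell$, so $\nabla u=\partial_aF$ on $\Omega$. This proves (1).

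By (C) and uniqueness, a minimising geodesic whose endpoints are close to $x$ and
$y$ lies in $\Omega$. Integrating $|\nabla u|=\ell$ along it proves (2).

Differentiating $\nabla u\circ F=\partial_aF$ gives $\Hess u(\gamma^a)J(a)=J'(a)$,
that is, $\Hess u(\gamma^a)=U(a)$. Hence $L_tu(\gamma^a)=-\lambda'(a)$ in the
notation of \eqref{eq:trace}, and
\[
 Q=\lambda'(1)-\lambda'(0)+D(\gamma)=X_t(\gamma)+\int_0^1\|U\|^2\dd a .
\]
Now (3) follows from \eqref{eq:tan}.
\end{proof}

\subsection{Rough super/sub-Ricci flow}

We begin with the maximum principle.

\begin{proposition}\label{prop:max}
Let $s_0<t$ in $I$, and let $h\in C^\infty(M\times M)$ satisfy
\[
 h(\gamma^0,\gamma^1)\le X_r(\gamma)\qquad
 \text{for all }r\in[s_0,t]\text{ and }\gamma\in\geo_r .
\]
There is $C\ge0$, with $C=0$ if $h=0$, such that for all $s\in[s_0,t)$ and all $x,y$,
\[
 \tfrac12H_{t,s}^2(x,y)\le\tfrac12d_t^2(x,y)-(t-s)h(x,y)+C(t-s)^2 .
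\]
\end{proposition}

\begin{proof}
Let $2C$ be the maximum of
\[
 n\,|\Hess h((e,e'))|+|\mathrm dh(\nabla f_r(p),\nabla f_r(q))|
\]
over $r\in[s_0,t]$, $p,q\in M$ and unit vectors $e\in T_pM$, $e'\in T_qM$. Here
$M\times M$ carries the metric $g_r\oplus g_r$.

Take smooth $\phi,\psi$ with $\phi(p)+\psi(q)\le\frac12d_s^2(p,q)$, and put
$\phi_r=P_{r,s}\phi$ and $\psi_r=P_{r,s}\psi$. Fix $\delta>0$. For $r\in[s,t]$ and a
smooth curve $\omega\colon[0,1]\to M$ define
\begin{align*}
 Z(r,\omega)={}&\phi_r(\omega^0)+\psi_r(\omega^1)
 -\frac12\int_0^1g_r(\dot\omega)\dd a\\
 &+(r-s)h(\omega^0,\omega^1)-C(r-s)^2-\delta(r-s).
\end{align*}
For given $r$ and given endpoints, $Z$ is largest on minimising geodesics, whose
energy $\frac12d_r^2$ is continuous in $r$ and the endpoints. Hence $Z$ attains its
maximum at some $(r,\gamma)$ with $\gamma\in\geo_r$. We claim that $r=s$.

Suppose that $r>s$, and vary $\gamma$ through the curves $\exp_{\gamma^a}(bV^a)$,
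using the metric $g_r$. First let $V$ run through a parallel orthonormal frame
$e_1,\dots,e_n$, and put $E_i=(e_i^0,e_i^1)$. The second derivatives of $Z$ at
$b=0$ are non-positive. By the second variation formula for the energy, their sum
is
\[
 \Delta_{g_r}\phi_r(\gamma^0)+\Delta_{g_r}\psi_r(\gamma^1)
 +\int_0^1\Ric_{g_r}(\dot\gamma)\dd a+(r-s)\sum_i\Hess h(E_i)\le0 .
\]
Next take $V=-\nabla f_r$. The first derivative of $Z$ vanishes, and
$\langle\nabla f_r,\dot\gamma\rangle\big|_0^1=\int_0^1\Hess f_r(\dot\gamma)\dd a$.
Thus
\begin{multline*}
 -\langle\nabla f_r,\nabla\phi_r\rangle(\gamma^0)
 -\langle\nabla f_r,\nabla\psi_r\rangle(\gamma^1)
 +\int_0^1\Hess f_r(\dot\gamma)\dd a\\
 -(r-s)\,\mathrm dh\big(\nabla f_r(\gamma^0),\nabla f_r(\gamma^1)\big)=0 .
\end{multline*}
Adding the two relations gives
\[
 L_r\phi_r(\gamma^0)+L_r\psi_r(\gamma^1)+\int_0^1\Ric_{f_r}(\dot\gamma)\dd a
 \le2C(r-s).
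\]
On the other hand, the time derivative of $Z$ with the curve $\gamma$ held fixed is
non-negative, because $r>s$. Therefore
\begin{align*}
 0&\le L_r\phi_r(\gamma^0)+L_r\psi_r(\gamma^1)
 -\frac12\int_0^1\partial_rg_r(\dot\gamma)\dd a
 +h(\gamma^0,\gamma^1)-2C(r-s)-\delta\\
 &\le h(\gamma^0,\gamma^1)-X_r(\gamma)-\delta\le-\delta ,
\end{align*}
a contradiction.

So $r=s$, and $Z\le0$ everywhere by the choice of $\phi,\psi$. Evaluate $Z$ at time
$t$ on a minimising geodesic from $x$ to $y$, and let $\delta\to0$:
\[
 P_{t,s}\phi(x)+P_{t,s}\psi(y)\le\tfrac12d_t^2(x,y)-(t-s)h(x,y)+C(t-s)^2 .
\]
By \eqref{eq:dual}, the supremum of the left side over $\phi,\psi$ is
$\frac12H_{t,s}^2(x,y)$.
\end{proof}

\begin{corollary}\label{cor:thetalow}
For $x\ne y$ we have $\vartheta^-(t,x,y)\ge\rfe(t,x,y)$.
\end{corollary}

\begin{proof}
Let $\kappa<d_t^2(x,y)\rfe(t,x,y)$. By \eqref{eq:lsc} there are $s_0<t$ and a
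neighbourhood $O$ of $(x,y)$ such that $X_r(\gamma)\ge\kappa$ whenever
$r\in[s_0,t]$, $\gamma\in\geo_r$ and $(\gamma^0,\gamma^1)\in O$. Let
$\kappa_0\le\kappa$ be a lower bound for $X_r$ on $\geo_r$ for all $r\in[s_0,t]$.
Choose a smooth $h\le\kappa$ with $h(x,y)=\kappa$ and $h=\kappa_0$ outside $O$.
Proposition~\ref{prop:max} and \eqref{eq:theta} give
$\vartheta^-(t,x,y)\ge\kappa/d_t^2(x,y)$.
\end{proof}

\begin{proposition}\label{prop:thetaup}
In the situation of Lemma~\ref{lem:u} we have $\vartheta^+(t,x,y)\le Q/\ell^2$.
\end{proposition}

\begin{proof}
Using cut-off functions, choose a smooth $\phi\ge u$ that equals $u$ near $x$ and
$\max u$ outside $V_x$. Likewise choose a smooth $\psi\le u$ that equals $u$ near
$y$ and $\min u$ outside $V_y$. Then, for all $p,q\in M$,
\[
 \psi(q)-\phi(p)\le\ell\,d_t(p,q)\le\tfrac12d_t^2(p,q)+\tfrac12\ell^2 .
\]
Indeed, the first inequality follows from Lemma~\ref{lem:u}(2) on $V_x\times V_y$,
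and elsewhere its left side is non-positive.

Let $\pi_s$ be a $W_s$-optimal coupling of $\hat P_{t,s}\delta_x$ and
$\hat P_{t,s}\delta_y$. Its marginals converge to Dirac masses, so
$\pi_s\to\delta_{(x,y)}$ weakly. By Lemma~\ref{lem:time}(1),
$\int D_s\dd\pi_s\to D(\gamma)$. Using Lemma~\ref{lem:time}(2) and
$u(y)-u(x)=\ell^2$, we obtain
\begin{align*}
 \tfrac12H_{t,s}^2(x,y)
 &=\int\tfrac12d_t^2\dd\pi_s-(t-s)\int D_s\dd\pi_s\\
 &\ge P_{t,s}\psi(y)-P_{t,s}\phi(x)-\tfrac12\ell^2-(t-s)\big(D(\gamma)+o(1)\big)\\
 &=\tfrac12\ell^2-(t-s)\big(Q+o(1)\big).
\end{align*}
The claim follows from \eqref{eq:theta}.
\end{proof}

\subsection{Weak super/sub-Ricci flow}

The lower bound is the standard consequence of Theorem~\ref{thm:jac}.

\begin{proposition}\label{prop:etalow}
Let $\mu$ be an admissible $W_t$-geodesic, and let $\gamma_z$ be as in
Theorem~\ref{thm:jac}. Then $a\mapsto\ent_t(\mu^a)$ is absolutely continuous on
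$[0,1]$, and
\begin{equation}\label{eq:entlow}
 \C_t(\mu)\ge\int X_t(\gamma_z)\dd\mu^0(z).
\end{equation}
In particular, $\eta(t,x,y)\ge\rfe(t,x,y)$ for $x\ne y$.
\end{proposition}

\begin{proof}
Let $\lambda_z$ be the function \eqref{eq:trace} associated with $J_z$. By
Theorem~\ref{thm:jac},
\[
 e(a):=\ent_t(\mu^a)=\int\big(\log\rho^0(z)+\lambda_z(a)\big)\dd\mu^0(z).
\]
These integrals lie in $(-\infty,\infty]$, since $\m_t$ is finite. Put
\[
 k_z(a)=\int_0^a(a-b)\,\Ric_{f_t}(\dot\gamma_z^b)\dd b,\qquad
 k=\int k_z\dd\mu^0(z)\in C^2([0,1]).
\]
By \eqref{eq:trace} each $\lambda_z-k_z$ is convex, and hence so is $e-k$. This
function is finite at $0$ and $1$, and it is lower semicontinuous because the
entropy is. It is therefore finite, continuous and absolutely continuous on
$[0,1]$. Its one-sided derivatives exist in the extended reals, and convexity gives
\[
 e'(1-)-e'(0+)\ge k'(1)-k'(0)
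 =\iint_0^1\Ric_{f_t}(\dot\gamma_z^a)\dd a\dd\mu^0(z).
\]
Moreover,
\[
 W_s^2(\mu^0,\mu^1)\le\iint_0^1g_s(\dot\gamma_z^a)\dd a\dd\mu^0(z),
\]
with equality at $s=t$. So the last term of $\C_t(\mu)$ is at least
$\int D(\gamma_z)\dd\mu^0(z)$. This proves \eqref{eq:entlow}.

If the supports of $\mu^0$ and $\mu^1$ shrink to $x$ and $y$, then
$W_t(\mu^0,\mu^1)\to d_t(x,y)$. The last assertion thus follows from
\eqref{eq:entlow} and \eqref{eq:lsc}.
\end{proof}

\begin{proposition}\label{prop:etaup}
In the situation of Lemma~\ref{lem:u} we have $\eta(t,x,y)\le Q/\ell^2$.
\end{proposition}

\begin{proof}
Let $\Phi^a$ be the flow of $\nabla u$, so that $\Phi^a(x)=\gamma^a$. Let $\mu^0$ be
the normalised restriction of $\m_t$ to the $d_t$-ball of radius $\delta$ about $x$,
and put $\mu^a=\Phi^a_\#\mu^0$. For small $\delta$, the flow lines from $\spt\mu^0$
start in $V_x$, stay in $\Omega$ for $a\in[0,1]$, and end in $V_y$.

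These flow lines have speed $\ell$, so $W_t(\mu^a,\mu^b)\le|a-b|\ell$. Along each of
them $u$ increases by $\ell^2$. Hence Lemma~\ref{lem:u}(2) gives, for every coupling
$\pi$ of $\mu^0$ and $\mu^1$,
\[
 \ell\int d_t\dd\pi\ge\int u\dd\mu^1-\int u\dd\mu^0=\ell^2 .
\]
Thus $W_t(\mu^0,\mu^1)\ge\ell$, and $\mu$ is a $W_t$-geodesic of length $\ell$.

The divergence of $\nabla u$ with respect to $\m_t$ is $L_tu$. By Liouville's
formula,
\[
 \ent_t(\mu^a)=\ent_t(\mu^0)-\int_0^a\!\int L_tu\dd\mu^b\dd b .
\]
In particular $\mu$ is admissible. If $\pi_s$ is a $W_s$-optimal coupling of $\mu^0$
and $\mu^1$, then using it as a competitor for $W_t$ gives
\[
 W_t^2(\mu^0,\mu^1)-W_s^2(\mu^0,\mu^1)\le2(t-s)\int D_s\dd\pi_s .
\]
Consequently,
\[
 \C_t(\mu)\le\int L_tu\dd\mu^0-\int L_tu\dd\mu^1
 +\limsup_{s\nearrow t}\ \sup_{\spt\mu^0\times\spt\mu^1}D_s .
\]
As $\delta\to0$, the supports shrink to $x$ and $y$, and the right side tends to $Q$
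by Lemma~\ref{lem:time}(1). Hence $\eta_\varepsilon(t,x,y)\le Q/\ell^2$ for every
$\varepsilon>0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Corollary~\ref{cor:thetalow} and Proposition~\ref{prop:etalow} give
\eqref{eq:lower}. Propositions~\ref{prop:thetaup} and~\ref{prop:etaup}, together
with Lemma~\ref{lem:u}(3), give \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$. For distinct points $y,z$ that are sufficiently close, let $v\in T_yM$ be
the unit initial direction of the minimising geodesic from $y$ to $z$. By
Theorem~\ref{thm:excess}, uniformly in $y$ and $z$,
\begin{equation}\label{eq:asymp}
 \eta(t,y,z)=S_t(v)+O(d_t(y,z)),\qquad
 \vartheta^\pm(t,y,z)=S_t(v)+O(d_t(y,z)).
\end{equation}
Let $\Lambda(t,x)$ be the largest eigenvalue of $S_t$ at $x$ with respect to $g_t$.
It is continuous in $(t,x)$, and \eqref{eq:asymp} yields
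\begin{equation}\label{eq:star}
 \eta^*(t,x)=\vartheta^*(t,x)=\Lambda(t,x).
\end{equation}
Pairs $y=z$ do not affect $\eta^*$. Indeed, the definition gives
$\eta_\varepsilon(t,y,y)\le\eta(t,y,z)$ whenever $d_t(y,z)<\varepsilon$, and so
$\eta(t,y,y)\le\Lambda(t,y)$.

\medskip
\emph{Super-Ricci flows.} Suppose that $S_t\ge0$ for all $t$.
Proposition~\ref{prop:etalow} gives $(w_{super})$ at every time, and also
$\eta\ge0$, including on the diagonal. Proposition~\ref{prop:max} with $h=0$ gives
$(r_{super})$, and hence $\vartheta\ge0$.

Conversely, each of these four conditions implies that, for a.e.\ $t$, either
$\eta(t,\cdot,\cdot)\ge0$ or $\vartheta(t,\cdot,\cdot)\ge0$. Letting $z\to y$ in
\eqref{eq:asymp} in an arbitrary direction gives $S_t\ge0$ for a.e.\ $t$. By
continuity this holds for all $t$.

\medskip
\emph{Sub-Ricci flows.} By \eqref{eq:star}, each of $\eta^*\le0$ and
$\vartheta^*\le0$ is equivalent to $S_t\le0$ for all $t$. Assume this, and fix $t$
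and $\varepsilon>0$. Then $M$ is covered by finitely many open sets $U_i$ such that
\[
 \eta(t,y,z)<\varepsilon,\qquad\vartheta(t,y,z)<\varepsilon/2
 \qquad\text{for distinct }y,z\in U_i .
\]
By \eqref{eq:theta}, the second bound gives the inequality in $(r_{sub})$, which is
trivial for equal points. Given nonempty open sets $V_0,V_1\subset U_i$, choose
distinct points $y\in V_0$ and $z\in V_1$, and $\delta>0$ so small that their
$\delta$-balls lie in $V_0$ and $V_1$. Since $\eta_\delta(t,y,z)<\varepsilon$, the
geodesic required in $(w_{sub})$ exists.

Conversely, assume $(w_{sub})$ or $(r_{sub})$. Fix a time $t$ at which the
condition holds, fix $\varepsilon>0$, and take distinct points $y,z$ in a member of
the resulting cover. In the first case, applying the condition to arbitrarily small
disjoint balls about $y$ and $z$ gives $\eta(t,y,z)\le\varepsilon$. In the second
case, \eqref{eq:theta} gives $\vartheta(t,y,z)\le\varepsilon/2$. Either way,
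\eqref{eq:asymp} shows that $\Lambda(t,\cdot)\le\varepsilon$. Thus $S_t\le0$ for
a.e.\ $t$, and by continuity for all $t$.

\medskip
Combining the two parts, each of (i)--(iv) is equivalent to $S_t=0$ for all $t$,
which is (v).
\end{proof}

\end{document}
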